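\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[State constraints in arbitrary domains]{State-constraint static Hamilton--Jacobi equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
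We give necessary and sufficient conditions for the well-posedness of coercive state-constraint Hamilton--Jacobi equations in domains without boundary regularity. Under mild density assumptions on the domain, the problem is well posed for all Hamiltonians whose sublevel sets have convex outer boundary if and only if the domain and its closure have the same length metric. For every other kinetic energy, this criterion fails. We also characterize the closed sets that are removable for Lipschitz subsolutions of all nonconvex equations with connected superlevel sets: they are the purely unrectifiable sets. Finally, we exhibit a polynomial Hamiltonian with two Lipschitz state-constraint solutions in a polyhedral ball of $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded domain, and let $H$ be a continuous coercive Hamiltonian. We consider the state-constraint problem
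\begin{equation}\label{HJ}
\begin{cases}
u(x)+H(x,Du(x))\le 0 &\text{in }\Omega,\\
u(x)+H(x,Du(x))\ge 0 &\text{on }\Ob.
\end{cases}\tag{HJ}
\end{equation}
There are two ways to solve it using nested domains. The solutions in smooth domains increasing to $\Omega$ converge to a function $u^+$, and the solutions in smooth domains decreasing to $\Ob$ converge to a function $u^-$. These are the largest and the smallest solution of \eqref{HJ}; see Section \ref{sec:prelim}. Uniqueness, the comparison principle, and stability under approximation of the domain therefore all amount to the identity
\[
u^+=u^-\qquad\text{in }\Omega.
\]
We say that \eqref{HJ} is \emph{well posed} when this holds. It does when $\partial\Omega$ is Lipschitz. Our aim is to find out what well-posedness actually requires of $\Omega$ and of $H$.

\subsection{Assumptions}
The following is assumed of every Hamiltonian in the paper.
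\begin{itemize}
\item[(H1)] $H\in \mathrm C(\R^n\times\R^n)$, and $H(x,p)\to+\infty$ as $|p|\to\infty$, locally uniformly in $x$.
\end{itemize}
Since $n\ge2$, each set $\{p:H(x,p)>c\}$ has exactly one unbounded component. We regard its other components as holes of the sublevel set $\{p:H(x,p)\le c\}$. Filling all holes produces the Hamiltonian
\[
H^\flat(x,p)=\sup\Big\{\inf_{s\ge0}H(x,\pi(s)):\ \pi\in \mathrm C([0,\infty);\R^n),\ \pi(0)=p,\ \lim_{s\to\infty}|\pi(s)|=\infty\Big\}.
\]
Indeed, $H^\flat\le H$, and $\{H^\flat(x,\cdot)>c\}$ is the unbounded component of $\{H(x,\cdot)>c\}$. Two classes of Hamiltonians will appear.
\begin{itemize}
\item[(H2)] For each $x$, the function $H^\flat(x,\cdot)$ is quasiconvex, that is, its sublevel sets are convex.
\item[(H3)] $H^\flat=H$, that is, all the sets $\{p:H(x,p)>c\}$ are connected.
\end{itemize}
The two conditions hold together exactly when $H$ is quasiconvex in $p$. Every radial Hamiltonian $h(x,|p|)$ satisfies (H2), with no monotonicity of $h$. The double well $|p-e_n|^2|p+e_n|^2$ satisfies (H3).

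For $A\subset\R^n$, let $d_A(x,y)\in[0,\infty]$ be the infimum of the lengths of paths in $A$ from $x$ to $y$. Let $X$ be the set of points of $\Ob$ at finite $d_{\Ob}$-distance from $\Omega$. Our conditions on the domain are
\begin{itemize}
\item[(G0)] $\Omega$ is dense in the metric space $(X,d_{\Ob})$;
\item[(G1)] $d_\Omega(x,y)=d_{\Ob}(x,y)$ for all $x,y\in\Omega$.
\end{itemize}
Condition (G0) is mild. For instance, it holds whenever $d_{\Ob}$ is continuous on $\Ob\times\Ob$. Condition (G1) says that the boundary provides no shortcuts.

\subsection{Main results}
The formulation \eqref{HJ} is due to Soner \cite{Soner}, who proved uniqueness under a uniform interior cone condition. Capuzzo-Dolcetta and Lions \cite{CDL} developed the theory for nonconvex Hamiltonians, in regular or strictly star-shaped domains. For convex Hamiltonians, Ishii and Mitake \cite{IM} and Mitake \cite{Mitake} treated boundaries that are locally graphs but need not be Lipschitz. In all these settings, $\Ob$ can locally be slid or dilated into $\Omega$.

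Kim, Tran and Tu \cite{KTT} obtained rates of convergence in nested domains. In the bounded case, they rely on a dilation and assume that comparison holds in the limiting domain. Additive eigenvalues on dilated domains were studied by Tu \cite{Tu}. Recently, Han and Tu \cite{HT} proved stability estimates for convex Hamiltonians under more general perturbations, for domains satisfying Soner's condition and with constants depending on the reach of one boundary. For the Laplacian, the comparison of inner and outer approximations goes back to Keldysh \cite{Keldysh}. We are not aware of an earlier necessary and sufficient condition of this kind for \eqref{HJ}.

Our first theorem gives one for the class (H2).

\begin{thm}\label{thm:metric}
Assume {\rm(G0)} and $\Omega=\inte\Ob$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ satisfies {\rm(G1)}.
\item[(ii)] \eqref{HJ} is well posed for every $H$ satisfying {\rm(H2)}.
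\item[(iii)] \eqref{HJ} is well posed for $H(x,p)=|p|+V(x)$, for every $V\in \mathrm C^\infty(\R^n)$.
\end{itemize}
If {\rm(ii)} is restricted to quasiconvex $H$, the assumption $\Omega=\inte\Ob$ is not needed.
\end{thm}

\begin{cor}\label{cor:jordan}
Under {\rm(H2)}, problem \eqref{HJ} is well posed in every planar Jordan domain.
\end{cor}

Outside the class (H2), finer features of the boundary matter. We identify them when the irregular part of the boundary is a crack. A set $E$ is \emph{purely unrectifiable} if it meets every Lipschitz curve in a set of $\mathcal H^1$-measure zero.

\begin{thm}\label{thm:removable}
Let $U\subset\R^n$ be bounded and open, and let $E\subset U$ be relatively closed. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is purely unrectifiable.
\item[(ii)] For every $H$ satisfying {\rm(H3)}, every bounded, locally Lipschitz function on $U$ that is a subsolution in $U\setminus E$ is a subsolution in $U$.
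\end{itemize}
\end{thm}

There is no assumption on the size of $E$, and a removable set may have Hausdorff dimension $n$ (Example \ref{ex:cantor}). For removable singularities of second-order equations in the viscosity framework, see \cite{HL}.

\begin{thm}\label{thm:crack}
Let $D$ be a bounded Lipschitz domain, and let $E\subset D$ be a compact set with empty interior such that $\Omega=D\setminus E$ is connected. Then \eqref{HJ} is well posed
\begin{itemize}
\item[(i)] for all quasiconvex $H$ if and only if {\rm(G1)} holds;
\item[(ii)] for all $H$ satisfying {\rm(H3)} if and only if {\rm(G1)} holds and $E$ is purely unrectifiable;
\item[(iii)] for all $H$ if and only if $E=\emptyset$.
\end{itemize}
\end{thm}

Next, we show that (H2) is the exact range of the metric criterion for Hamiltonians of the form $K(p)+V(x)$.

\begin{thm}\label{thm:converse}
Let $K\in \mathrm C(\R^n)$ be coercive and not satisfy {\rm(H2)}. There are an affine function $V$ and a bounded domain $\Omega=\inte\Ob$ satisfying {\rm(G0)} and {\rm(G1)} such that \eqref{HJ}, with $H(x,p)=K(p)+V(x)$, has two distinct solutions in $\mathrm{Lip}(\Ob)$.
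\end{thm}

The domains in Theorem \ref{thm:converse} have infinitely many tunnels. Uniqueness can, however, already be lost at one vertex of a polyhedron.

\begin{thm}\label{thm:poly}
Let $n=3$ and
\[
H(x,p)=|p-e_3|^2|p+e_3|^2-\tfrac14-2x_1^2+x_3^2.
\]
There is a domain $\Omega=\inte\Ob$ satisfying {\rm(G0)} and {\rm(G1)}, whose closure is a polyhedron that is star-shaped about its vertex $0$ and bi-Lipschitz homeomorphic to a closed ball, such that $u^\pm\in\mathrm{Lip}(\Ob)$ and
\[
u^+(0)\ge0,\qquad u^-(0)\le-\tfrac3{16}.
\]
\end{thm}

Thus the classical theory does not extend from Lipschitz graph domains to bi-Lipschitz images of a ball, although every convex problem is well posed in this polyhedron. The failure is robust, because a uniform perturbation of $H$ of size $\kappa$ changes $u^\pm$ by at most $\kappa$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} constructs $u^\pm$. Theorem \ref{thm:metric} and Corollary \ref{cor:jordan} are proved in Section \ref{sec:metric}, Theorems \ref{thm:removable} and \ref{thm:crack} in Section \ref{sec:crack}, and Theorems \ref{thm:converse} and \ref{thm:poly} in Section \ref{sec:nonunique}. Section \ref{sec:discussion} contains an example, an application, and the cases that remain open. Three lemmas are proved in the Appendix.

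\section{Preliminaries}\label{sec:prelim}

Standard properties of viscosity solutions can be found in \cite{BCD}. We write $D^+w(x)$ for the superdifferential of $w$ at $x$, and set
\[
\partial^+w(x)=\Big\{\lim_{j\to\infty}p_j:\ p_j\in D^+w(x_j),\ x_j\to x\Big\}.
\]

\begin{defn}
Let $U$ be bounded and open, and let $F$ be compact.
\begin{itemize}
\item[(i)] A bounded upper semicontinuous $u:U\to\R$ is a \emph{subsolution in $U$} if $u(x)+H(x,p)\le0$ for all $x\in U$ and $p\in D^+u(x)$.
\item[(ii)] A bounded lower semicontinuous $v:F\to\R$ is a \emph{supersolution on $F$} if $v(x)+H(x,D\varphi(x))\ge0$ whenever $\varphi\in \mathrm C^1(\R^n)$ and $v-\varphi$ has a local minimum over $F$ at $x$.
\end{itemize}
A \emph{solution} of \eqref{HJ} is a supersolution on $\Ob$ whose restriction to $\Omega$ is a subsolution.
\end{defn}

By coercivity, a subsolution is locally Lipschitz and has bounded gradient. We use the doubling of variables only through the next lemma, which is proved in the Appendix.

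\begin{lem}\label{lem:touch}
Let $v$ be a supersolution on $F$, let $w$ be Lipschitz in a ball centered at $x_0\in F$, and let $\eta\ge0$. If $w-v-\eta|\cdot-x_0|$ has a local maximum over $F$ at $x_0$, then there are $p\in\partial^+w(x_0)$ and $p'\in\R^n$ such that
\[
|p'-p|\le\eta,\qquad v(x_0)+H(x_0,p')\ge0.
\]
In particular, if $w$ is a subsolution in a neighborhood of $F$, then $w\le v$ on $F$.
\end{lem}

Let $u_U$ be the supremum of all subsolutions in $U$. It is itself a subsolution, and
\[
-\sup_{x\in U}H(x,0)\le u_U\le-\inf_{U\times\R^n}H.
\]
Hence $|u_U|+|Du_U|\le C_H$, with one constant for all $U$ contained in a fixed ball. If $U\subset U'$, then $u_{U'}\le u_U$ in $U$. By the stability of subsolutions,
\begin{equation}\label{eq:inner}
U_k\uparrow U\quad\Longrightarrow\quad u_{U_k}\downarrow u_U\ \text{ locally uniformly in }U.
\end{equation}
Put $\Omega^\delta=\{x:\dist(x,\Ob)<\delta\}$. For $x\in\Ob$, define
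\[
u^+(x)=\liminf_{\Omega\ni y\to x}u_\Omega(y),\qquad u^-(x)=\sup_{\delta>0}u_{\Omega^\delta}(x).
\]
The function $u^+|_\Omega=u_\Omega$ is Lipschitz for $d_\Omega$, and $u^-$ is Lipschitz for $d_{\Ob}$.

\begin{prop}\label{prop:extremal}
Both $u^+$ and $u^-$ solve \eqref{HJ}, and $u^-$ is a subsolution in $\inte\Ob$. Every subsolution in $\Omega$ is at most $u^+$, and every supersolution on $\Ob$ is at least $u^-$.
\end{prop}

\begin{proof}
The subsolution properties follow from stability. The two bounds follow from the definition of $u_\Omega$ and Lemma \ref{lem:touch}.

For the supersolution property we use Perron's argument \cite{Ishii}. If it fails for $u^-$, there are a ball $B$ centered at some $x_0\in\Ob$, a function $\varphi\in\mathrm C^1(\R^n)$ with $\varphi(x_0)=u^-(x_0)$, and $\ep>0$, such that $\varphi+\ep$ is a subsolution in $B$ and $u^->\varphi+\ep$ on $\Ob\cap\partial B$. By compactness and monotonicity, $u_{\Omega^\delta}>\varphi+\ep$ on $\Omega^\delta\cap\partial B$ for small $\delta$. Replacing $u_{\Omega^\delta}$ by $\max\{u_{\Omega^\delta},\varphi+\ep\}$ in $B$ gives a subsolution in $\Omega^\delta$. Hence $u^-(x_0)\ge\varphi(x_0)+\ep$, a contradiction. The argument for $u^+$ is the same, with $\Omega$ in place of $\Omega^\delta$.
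\end{proof}

Consequently, \eqref{HJ} is well posed if and only if every subsolution in $\Omega$ lies below every supersolution on $\Ob$. We recall why this is so in the classical case \cite{Soner,CDL}.

\begin{lem}\label{lem:lip}
If $\Omega$ is a bounded Lipschitz domain, then {\rm(G1)} holds and \eqref{HJ} is well posed for every $H$.
\end{lem}

\begin{proof}
A partition of unity gives $\zeta\in\mathrm C_c^\infty(\R^n;\R^n)$ such that the diffeomorphism $\Psi_t=\mathrm{id}+t\zeta$ maps $\Ob$ into $\Omega$ for all small $t>0$. It multiplies lengths by at most $1+Ct$, which gives (G1). Moreover, for suitable constants $\ep_t\to0$, the function $u_\Omega\circ\Psi_t-\ep_t$ is a subsolution in the neighborhood $\Psi_t^{-1}(\Omega)$ of $\Ob$. Letting $t\to0$ gives $u_\Omega\le u^-$.
\end{proof}

\section{A metric criterion for well-posedness}\label{sec:metric}

Under (G0) and (G1), no maps $\Psi_t$ are available. We will instead touch the supersolution by a concave intrinsic cone. Assumption (H2) makes this cone an approximate subsolution away from its vertex, and we place the vertex outside $\Ob$.

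In this section, $d=d_{\Ob}$. The space $(X,d)$ is complete, as one sees by concatenating paths of summable lengths. Under (G0) and (G1), a subsolution in $\Omega$ is $d$-Lipschitz, and we identify it with its $d$-Lipschitz extension to $X$. For a compact convex set $C$, let $\sigma_C(\xi)=\max_{p\in C}p\cdot\xi$.

\begin{lem}\label{lem:path}
Assume {\rm(G0)} and {\rm(G1)}. Let $u$ be a subsolution in $\Omega$, let $x_0\in X$ and $c>-u(x_0)$, and let $C$ be a compact convex set containing $\{H(x_0,\cdot)\le c\}$. Then $C\ne\emptyset$, and there is $r>0$ such that
\begin{equation}\label{eq:path}
u(x_0)-u(y)\le\int\sigma_C(-\dot\gamma)\,ds
\end{equation}
for every Lipschitz path $\gamma$ in $\Ob$ from $x_0$ to $y$ of length at most $r$.
\end{lem}

\begin{proof}
For small $r$, continuity gives $H(x_0,Du)\le c$, and so $Du\in C$, almost everywhere in the nonempty open set $O=\{x\in\Omega:d(x,x_0)<2r\}$. By mollification, the decrease of $u$ along any Lipschitz path $\beta$ in $O$ is at most $\int\sigma_C(-\dot\beta)\,ds$.

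Parametrize $\gamma$ by arclength on $[0,T]$, with $T>0$. For $N\in\N$ and $0\le i\le N$, use (G0) to choose $z_i\in\Omega$ with $d(z_i,\gamma(iT/N))<N^{-2}$. By (G1), consecutive points are joined in $\Omega$ by paths of length at most $T/N+3N^{-2}$. Traversing each at constant speed in time $T/N$, we obtain a path $\gamma_N$, which lies in $O$ for large $N$.

We have $\gamma_N\to\gamma$ uniformly and $|\dot\gamma_N|\le1+o(1)$. Since $|\dot\gamma|=1$, the weak convergence $\dot\gamma_N\rightharpoonup\dot\gamma$ in $L^2$ is strong. The endpoints converge in the metric $d$, so \eqref{eq:path} follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Clearly (ii) implies (iii).

\medskip
\noindent\emph{Step 1: (iii) implies (i).} This step uses no assumption on the bounded domain $\Omega$. Let $\ol{B(y,s)}\subset\Omega$, and take $V\in\mathrm C_c^\infty(B(y,s))$ with $0\le V\le1$ and $V(y)=1$. Set
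\[
u=-e^{-(d_\Omega(\cdot,y)-s)^+},\qquad v=-e^{-d(\cdot,y)}.
\]
Then $u+|Du|+V\le0$ almost everywhere in $\Omega$, so $u$ is a subsolution by convexity.

The function $v$ is lower semicontinuous. Its supersolution inequality is immediate at $y$ and where $d(\cdot,y)=\infty$. At any other point $x$, moving along a shortest path to $y$ shows that a test function from below satisfies $|D\varphi(x)|\ge-v(x)$. Thus $v$ is a supersolution on $\Ob$. Comparison gives $d_\Omega(\cdot,y)-s\le d(\cdot,y)$ in $\Omega$, and we let $s\to0$.

\medskip
\noindent\emph{Step 2: reduction of (i)$\,\Rightarrow\,$(ii) to a boundary point.} Let $u$ be a subsolution in $\Omega$ and $v$ a supersolution on $\Ob$. Suppose that $u-v$ takes a value $m>0$ in $\Omega$. Choose $\eta>0$ so that, for all $x\in\Ob$,
\begin{equation}\label{eq:eta}
H(x,p)\le\|u\|_{L^\infty}+m,\quad|p'-p|\le2\eta\quad\Longrightarrow\quad H(x,p')\le H(x,p)+\frac m4.
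\end{equation}
The function $u-v$ is bounded and upper semicontinuous on the complete space $(X,d)$. Ekeland's variational principle \cite{Ekeland} therefore gives $x_0\in X$ with
\begin{equation}\label{eq:ekeland}
(u-v)(x_0)\ge m,\qquad (u-v)(y)\le(u-v)(x_0)+\eta\,d(y,x_0)\quad\text{for }y\in X.
\end{equation}
If $x_0\in\Omega$, then $d(y,x_0)=|y-x_0|$ for $y$ near $x_0$. Lemma \ref{lem:touch} and \eqref{eq:eta} then give $(u-v)(x_0)\le m/4$, which is false. Hence $x_0\in\partial\Omega$.

\medskip
\noindent\emph{Step 3: the cones.} Put
\[
c=-u(x_0)+\frac m4,\qquad C=\{H^\flat(x_0,\cdot)\le c\},\qquad C'=C+\ol{B(0,2\eta)}.
\]
By (H2), $C$ is compact and convex. Its complement is a component of the open set $\{H(x_0,\cdot)>c\}$, so $H(x_0,\cdot)\le c$ on $\partial C$. By \eqref{eq:eta},
\begin{equation}\label{eq:shell}
H(x_0,p)\le-u(x_0)+\frac m2\qquad\text{for }p\in\partial C'.
\end{equation}
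Let $r$ be given by Lemma \ref{lem:path}, fix $p_0\in C$, and write $\sigma=\sigma_{C'}=\sigma_C+2\eta|\cdot|$. Then
\begin{equation}\label{eq:coer}
\sigma(-\xi)+p_0\cdot\xi\ge2\eta|\xi|.
\end{equation}
Since $\Omega=\inte\Ob$, there is $a_\delta\in B(x_0,\delta)\setminus\Ob$ for each $\delta>0$. For $y\in\Omega^\delta$, define
\[
w_\delta(y)=-\inf\Big\{\int\sigma(-\dot\gamma)\,ds:\ \gamma\text{ is a Lipschitz path in }\Omega^\delta\text{ from }a_\delta\text{ to }y\Big\}.
\]
This is finite by \eqref{eq:coer}, and $w_\delta(x_0)=\mathcal O(\delta)$. Appending a segment gives $w_\delta(y')\ge w_\delta(y)-\sigma(y-y')$ for nearby points $y,y'$. So $w_\delta$ is locally Lipschitz and $D^+w_\delta\subset C'$.

Let $y\ne a_\delta$, and let $s>0$ be small. Consider the last crossings of $\partial B(y,s)$ by a minimizing sequence of paths. Jensen's inequality shows that any limit $y_s$ of these crossings satisfies
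\[
w_\delta(y_s)-w_\delta(y)\ge\sigma(y_s-y).
\]
This rules out supergradients in the interior of $C'$. Therefore
\begin{equation}\label{eq:cone}
\partial^+w_\delta(y)\subset\partial C'\qquad\text{for all }y\in\Ob.
\end{equation}

\medskip
\noindent\emph{Step 4: contact with the supersolution.} Let $\rho_\delta(y)=-w_\delta(y)+p_0\cdot(y-a_\delta)$. For small $\delta$, the compact set $\{y\in\Ob:\rho_\delta(y)\le\eta r\}$ contains $x_0$. Let $y_\delta$ maximize $w_\delta-v$ over this set.

By \eqref{eq:coer}, paths that are $\delta$-optimal for $w_\delta(y_\delta)$ have length at most $r/2+o(1)$. Parametrize them on $[0,1]$ with constant speed. Along a sequence $\delta\to0$, they converge uniformly to a path $\gamma$ in $\Ob$ from $x_0$ to $y=\lim y_\delta$, of length $T\le r/2$, and $-w_\delta(y_\delta)$ converges to some $\ell\in\R$. Lower semicontinuity of the action gives
\begin{equation}\label{eq:lower}
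\ell\ge\int\sigma_C(-\dot\gamma)\,ds+2\eta T.
\end{equation}
The choice of $y_\delta$ gives $\limsup v(y_\delta)\le v(x_0)-\ell$. Together with \eqref{eq:ekeland} and \eqref{eq:path}, this yields
\begin{equation}\label{eq:upper}
\ell\le v(x_0)-v(y)\le u(x_0)-u(y)+\eta T\le\int\sigma_C(-\dot\gamma)\,ds+\eta T.
\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, $T=0$ and $\ell=0$. Hence $y_\delta\to x_0$, $v(y_\delta)\to v(x_0)$ and $\rho_\delta(y_\delta)\to0$.

In particular, $y_\delta$ is eventually a local maximum point of $w_\delta-v$ over $\Ob$. By Lemma \ref{lem:touch} and \eqref{eq:cone}, $v(y_\delta)+H(y_\delta,p_\delta)\ge0$ for some $p_\delta\in\partial C'$. Passing to the limit and using \eqref{eq:shell}, we get $(u-v)(x_0)\le m/2$. This contradicts \eqref{eq:ekeland}.

Finally, if $H$ is quasiconvex, then \eqref{eq:shell} holds on all of $C'$. We may then take $a_\delta=x_0$ and replace \eqref{eq:cone} by $\partial^+w_\delta\subset C'$, so the assumption $\Omega=\inte\Ob$ is not used.
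\end{proof}

A Jordan domain is the interior of its closure. Corollary \ref{cor:jordan} thus follows from the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:jordan}
Every planar Jordan domain satisfies {\rm(G0)} and {\rm(G1)}.
\end{lem}

\section{Removable sets for nonconvex Hamiltonians}\label{sec:crack}

Suppose that a supergradient violates the equation at a point of $E$. We will move it, one segment at a time, through the region where the equation is violated. Under (H3) it can be moved to infinity, which is impossible for a Lipschitz function.

Each move uses a width function, a tool due to Alberti, Cs\"ornyei and Preiss \cite{ACP}. The next lemma is a version of their construction; see also \cite[Lemma 4.6]{CKOPW} and \cite{Bate}. A proof is included in the Appendix.

\begin{lem}\label{lem:width}
Let $E$ be a compact, purely unrectifiable subset of a closed ball $B$. For every $e\in\R^n$ and $\eta>0$, there is a smooth function $w$ such that
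\[
|w|\le\eta\ \text{ and }\ \dist(Dw,[0,e])\le\eta\ \text{ on }B,\qquad |Dw-e|\le\eta\ \text{ on }E.
\]
\end{lem}

\begin{prop}\label{prop:move}
Let $E$ be a relatively closed, purely unrectifiable subset of $U$. Let $u$ be locally Lipschitz in $U$ and a subsolution in $U\setminus E$. For $x_0\in U$, put
\[
W=\{p:u(x_0)+H(x_0,p)>0\}.
\]
Then $\partial^+u(x_0)$ contains every component of $W$ that it meets.
\end{prop}

\begin{proof}
Components of $W$ are polygonally connected. So it is enough to show that $q\in\partial^+u(x_0)$ and $[q,q+e]\subset W$ imply $q+e\in\partial^+u(x_0)$. For all small $\kappa>0$,
\begin{equation}\label{eq:bad}
u(x)+H(x,p)>0\qquad\text{if }|x-x_0|\le\kappa\text{ and }\dist(p,[q,q+e])\le\kappa.
\end{equation}
By the definition of $\partial^+u(x_0)$, there are a closed ball $B\subset B(x_0,\kappa)$ and $\varphi\in\mathrm C^1(\R^n)$ such that $|D\varphi-q|\le\kappa/2$ on $B$, and $u-\varphi$ has a strict maximum over $B$ at its center.

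Apply Lemma \ref{lem:width} to $E\cap B$. If $\eta<\kappa/2$ is small enough, then $u-\varphi-w$ attains its maximum over $B$ at an interior point $x_\kappa$. The vector
\[
p_\kappa=D\varphi(x_\kappa)+Dw(x_\kappa)\in D^+u(x_\kappa)
\]
lies within $\kappa$ of $[q,q+e]$. By \eqref{eq:bad}, the subsolution inequality fails at $x_\kappa$, so $x_\kappa\in E$. It follows that $|Dw(x_\kappa)-e|\le\eta$, and hence $|p_\kappa-q-e|\le\kappa$. Let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removable}]
Assume (i) and (H3). The set $W$ is connected and unbounded, whereas $\partial^+u(x_0)$ is bounded. By Proposition \ref{prop:move} they are disjoint, which proves (ii).

Now suppose that (i) fails. Up to an $\mathcal H^1$-null set, a Lipschitz curve is covered by countably many $\mathrm C^1$ graphs. So, in suitable orthonormal coordinates $x=(y,t)\in\R^{n-1}\times\R$, there are an $L$-Lipschitz map $\phi:\R\to\R^{n-1}$ and a compact set $A\subset\R$ of positive measure with $(\phi(t),t)\in E$ for $t\in A$. Put $g(t)=|A\cap(-\infty,t]|$ and
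\begin{equation}\label{eq:curve}
\begin{aligned}
u_0(y,t)&=g(t)-|y-\phi(t)|,\\
H(x,p)&=\max\big\{0,\ p_t-(L+1)|p_y|,\ |p|-L-2\big\}-u_0(x).
\end{aligned}
\end{equation}
This $H$ satisfies (H3), since each entry of the maximum is nondecreasing along some ray starting from any given $p$.

The function $u_0$ is $(L+2)$-Lipschitz. Let $p\in D^+u_0(y,t)$. If $y\ne\phi(t)$, then $|p_y|=1$ and $p_t\le L+1$. If $y=\phi(t)$ and $t\notin A$, then $u_0$ is locally constant along the graph of $\phi$, so $p_t\le L|p_y|$. Thus $u_0$ is a subsolution in $U\setminus E$.

However, $u_0(y,t)\le g(t)$, with equality on the graph. If $t\in A$ is a density point of $A$, then $(0,1)\in D^+u_0(\phi(t),t)$, and $u_0+H=1$ for this supergradient. Hence (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crack}]
Here $\Ob=\ol D$, so (G0) holds, and $u^-=u_D$ in $D$ by Lemma \ref{lem:lip}. Statement (i) is a case of Theorem \ref{thm:metric}.

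Assume (G1) and (H3), and let $E$ be purely unrectifiable. Then $u_\Omega$ is Lipschitz for $d_{\ol D}$, so it extends to a Lipschitz function on $D$. The extension is a subsolution in $D$ by Theorem \ref{thm:removable}. Therefore $u_\Omega\le u_D=u^-$.

Conversely, (G1) is necessary in (ii) because of (i). If $E$ is not purely unrectifiable, take $u_0$ and $H$ from \eqref{eq:curve}. Since $H\ge-u_0$, every subsolution is at most $u_0$, and so $u_\Omega=u_0$. As $u_0$ is not a subsolution in $D$, it differs from $u_D$ somewhere in the dense set $\Omega$. This proves (ii).

For (iii), repeat the last argument with $u_0(x)=-|x-a|$ and $H(x,p)=\big||p|-1\big|-u_0(x)$, where $a\in E$. The case $E=\emptyset$ is Lemma \ref{lem:lip}.
\end{proof}

\section{Nonuniqueness for nonconvex Hamiltonians}\label{sec:nonunique}

Both constructions use the same planar channel. Let $S$ be the set of points $(s,t)\in[-1,1]^2$ at $\ell^\infty$-distance less than $\frac16$ from the polygonal line with successive vertices
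\[
(-\tfrac23,1),\quad(-\tfrac23,-\tfrac23),\quad(0,-\tfrac23),\quad(0,\tfrac23),\quad(\tfrac23,\tfrac23),\quad(\tfrac23,-1).
\]
The channel enters the square through the top edge, runs down, up and down again, and leaves through the bottom edge. The cut $S^0=\{|s|<\frac16,\ t=0\}$ divides it into a part $S^+$ meeting the top edge and a part $S^-$ meeting the bottom edge. The property that we need is
\begin{equation}\label{eq:flip}
\text{near }S^0,\qquad S^+\subset\{t<0\}\quad\text{and}\quad S^-\subset\{t>0\}.
\end{equation}
Take two affine functions that form a concave corner along $\{t=0\}$, and continue the upper one along $S^+$ and the lower one along $S^-$. By \eqref{eq:flip}, they meet on $S^0$ in a convex corner, which a subsolution is allowed to have.

\subsection{Necessity of (H2)}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Radial paths show that $K^\flat$ is coercive. Prepending a segment to a path gives $K^\flat(p')\ge K^\flat(p)-\operatorname{osc}_{[p,p']}K$, so $K^\flat$ is continuous. Thus $K^\flat$ satisfies (H1) and (H3).

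Some set $\{K^\flat\le c\}$ is not convex. Hence there are points $z_+,z_-$ on its boundary and a point $q$ between them with
\[
K(z_\pm)\le c,\qquad K^\flat(q)=c+4\theta,\qquad\theta>0.
\]
After a rotation, $z_\pm=q\mp b_\pm e_n$ with $b_\pm>0$. We take
\[
H(x,p)=K(p)-q\cdot x-c,
\]
and write $u_U^\flat$ for the maximal subsolution in $U$ associated with $H^\flat$. Since $H^\flat\le H$, we have $u_U\le u^\flat_U$. Fix $x_*=he_n$ with $0<h<1$ and $b_\pm h<\theta$.

\medskip
\noindent\emph{Step 1: a large cube.} Choose $\ep\in(0,\theta/2)$ so that $K^\flat\ge c+3\theta$ on $B(q,\ep)$. Let $D=(-R,R)^n$, with $R>1$ and $\ep R\ge3\theta+c-\min K$. The function
\[
v(x)=q\cdot x-3\theta+\ep\sqrt{1+|x|^2}
\]
satisfies $v+H^\flat(x,Dv)\ge0$ in $D$. On $\partial D$, it satisfies $v+H^\flat(x,p)\ge0$ for every $p$. So it is a supersolution on $\ol D$, and Lemma \ref{lem:lip} gives
\[
u_D^\flat(x_*)\le v(x_*)<q\cdot x_*-2\theta.
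\]

\medskip
\noindent\emph{Step 2: small obstacles.} Let $\Pi=\{x_n=0\}$, and fix a dense sequence in $\Pi\cap D$. We choose inductively disjoint cubes $Q_j=a_j+\rho_j[-1,1]^n\subset D$, with $a_j\in\Pi$ and $\rho_j\le2^{-j}h$, such that
\begin{equation}\label{eq:gap}
u^\flat_{D_j}(x_*)<q\cdot x_*-2\theta,\qquad\text{where }D_j=D\setminus(Q_1\cup\dots\cup Q_j).
\end{equation}
Step 1 is the case $D_0=D$. Given $D_{j-1}$, let $a_j$ be the first term of the dense sequence that lies in $D_{j-1}$. By \eqref{eq:inner}, $u^\flat_{D_j}$ decreases to $u^\flat_{D_{j-1}\setminus\{a_j\}}$ as $\rho_j\downarrow0$. The limit has a locally Lipschitz extension across $a_j$, because $n\ge2$. By Theorem \ref{thm:removable} the extension is a subsolution in $D_{j-1}$, so it equals $u^\flat_{D_{j-1}}$. Hence \eqref{eq:gap} holds for small $\rho_j$.

By construction, the interiors of the cubes cover a dense subset of $\Pi\cap D$. The family of cubes is locally finite away from $\Pi$.

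\medskip
\noindent\emph{Step 3: the domain.} Define tunnels
\[
T_j=a_j+\rho_j\big\{x:(x_1,x_n)\in S,\ |x_i|<\tfrac12\text{ for }1<i<n\big\}\subset Q_j,
\]
and define $T_j^\pm$, $T_j^0$ in the same way from $S^\pm$, $S^0$. Set
\[
\Omega_\pm=\big(D\cap\{\pm x_n>0\}\big)\setminus\bigcup_jQ_j,\qquad\Omega=\Omega_+\cup\Omega_-\cup\bigcup_jT_j.
\]
This is a bounded domain, and
\[
\Ob=\Big(\ol D\setminus\bigcup_j\inte Q_j\Big)\cup\bigcup_j\ol{T_j}.
\]
Each $Q_j\setminus T_j$ is the closure of its interior, and these sets accumulate at every point of $\Pi\cap D$ outside the cubes. Hence $\Omega=\inte\Ob$.

In the connected polyhedron $\partial Q_j\cup\ol{T_j}$, the length metric is at most $C$ times the Euclidean one, with $C$ independent of $j$. Given $x,y\in\Ob$, replace each segment $[x,y]\cap Q_j$ by a shortest path in this polyhedron. This shows that
\begin{equation}\label{eq:qc}
d_{\Ob}(x,y)\le C|x-y|.
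\end{equation}
In particular, (G0) holds.

To check (G1), let $x,y\in\Omega$ and $\kappa>0$. Take $J$ so large that $\sum_{j>J}\rho_j<\kappa$ and $x,y\notin Q_j$ for $j>J$. The Lipschitz domain $D\setminus\bigcup_{j\le J}(Q_j\setminus T_j)$ contains $\Omega$. By Lemma \ref{lem:lip}, it contains a polygonal path $P$ from $x$ to $y$ of length less than $d_{\Ob}(x,y)+\kappa$. After a small perturbation, $P$ meets $\Pi$ at finitely many points, each interior to a cube. Then $P$ meets only finitely many cubes, and $P\setminus\bigcup_{j>J}Q_j\subset\Omega$.

Follow $P$. Whenever it is about to meet a cube $Q_j$ with $j>J$, take a detour to a point just after its last visit to $Q_j$. The detour can be chosen in $\Omega$ and of length at most $C\rho_j$. Indeed, each half of $\partial Q_j\setminus\Pi$ can be followed closely from outside within $\Omega$, and $T_j$ connects the two halves. Thus $d_\Omega(x,y)\le d_{\Ob}(x,y)+(1+C)\kappa$, and (G1) follows. By \eqref{eq:qc}, both $u^+$ and $u^-$ belong to $\mathrm{Lip}(\Ob)$.

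\medskip
\noindent\emph{Step 4: the two solutions differ.} For each $\delta>0$, the set $\Omega^\delta$ contains all but finitely many cubes, so it contains some $D_j$. By \eqref{eq:gap},
\[
u^-(x_*)\le q\cdot x_*-2\theta.
\]
On the other hand, let $\ell_\pm(x)=z_\pm\cdot x-\theta$. On $\{\pm x_n>-h\}$ we have $\ell_\pm\le q\cdot x$, and hence $\ell_\pm+H(x,D\ell_\pm)\le0$. Define $u=\ell_\pm$ on $\Omega_\pm\cup\bigcup_jT_j^\pm$, and $u=\ell_+=\ell_-$ on the cuts $T_j^0\subset\Pi$. Near each cut, $u=\max\{\ell_+,\ell_-\}$ by \eqref{eq:flip}. So $u$ is a subsolution in $\Omega$, and
\[
u^+(x_*)\ge u(x_*)=q\cdot x_*-b_+h-\theta>q\cdot x_*-2\theta.\qedhere
\]
\end{proof}

\subsection{A polyhedral ball}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
On the surface of the cube $[-1,1]^3$, let
\[
\Sigma^\pm=\big((-1,1)^2\times\{\pm1\}\big)\cup\big(\{1\}\times S^\pm\big),\qquad\Sigma^0=\{1\}\times S^0.
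\]
The set $\Sigma=\Sigma^+\cup\Sigma^0\cup\Sigma^-$ consists of the top and bottom faces, joined by a channel drawn on a side face. It is the interior of a closed polygonal disc. Define
\[
\Omega=\{\lambda x:0<\lambda<1,\ x\in\Sigma\}.
\]
Then $\Ob$ is the cone over this disc. It is piecewise linearly homeomorphic to a tetrahedron, with $\Omega$ corresponding to the interior. In particular, $\Omega=\inte\Ob$, and both $d_\Omega$ and $d_{\Ob}$ are comparable to the Euclidean distance. Hence (G0) holds and $u^\pm\in\mathrm{Lip}(\Ob)$.

For (G1), triangulate $\Ob$. Any path in $\Ob$ can be replaced by a polygonal path, of no greater length, each side of which lies in one tetrahedron. Contract each side slightly toward the barycenter of its tetrahedron. It then lies in $\Omega$, and the finitely many resulting gaps can be closed in $\Omega$ by paths of arbitrarily small total length.

Write $H(x,p)=K(p)-f(x)$, where $K(p)=|p-e_3|^2|p+e_3|^2$ and $f(x)=\frac14+2x_1^2-x_3^2$. Let $u=\mp x_3$ on the cone over $\Sigma^\pm$, and $u=0$ on the cone over $\Sigma^0$. On the two pyramids over the top and bottom faces,
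\[
u=-|x_3|\le-x_3^2\le f.
\]
On the cone over the channel we have $|x_3|\le x_1$, so
\[
|x_3|\le x_1\le\tfrac14+x_1^2\le f.
\]
Moreover, $K(\pm e_3)=0$, and by \eqref{eq:flip}, $u=\max\{x_3,-x_3\}$ near the cone over $\Sigma^0$. Thus $u$ is a subsolution in $\Omega$, and $u^+(0)\ge0$.

The segment $I=\{te_3:|t|\le1\}$ is contained in $\Ob$. We claim that
\[
v(te_3)=-\frac3{16}-\frac{t^2}2
\]
is a supersolution on $I$. If $|t|<1$, the gradient $p$ of a test function satisfies $p_3=-t$. Then $K(p)\ge(1-t^2)^2$, and
\[
v+K(p)-f\ge(1-t^2)^2+\frac{t^2}2-\frac7{16}=\Big(t^2-\frac34\Big)^2\ge0.
\]
If $|t|=1$, then $v-f=\frac1{16}$ and $K\ge0$. This proves the claim. By Lemma \ref{lem:touch}, $u_{\Omega^\delta}\le v$ on $I$ for every $\delta>0$. Therefore $u^-(0)\le-\frac3{16}$.
\end{proof}

\section{Discussions}\label{sec:discussion}

For cracks, (G1) is the metric removability studied in \cite{KKR}. The additional condition in Theorem \ref{thm:crack}(ii) cannot be expressed in terms of dimension.

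\begin{ex}\label{ex:cantor}
Let $D$ be a large ball in $\R^3$. If $E$ is a closed segment, then (G1) holds. So every quasiconvex problem is well posed in $D\setminus E$, but some problem satisfying (H3) is not.

Now let $E=A\times A\times A$, where $A\subset\R$ is a compact Lebesgue-null set of Hausdorff dimension one. Then $E$ has dimension three. Each coordinate of a Lipschitz curve has derivative zero almost everywhere on the preimage of $A$, so $E$ is purely unrectifiable. Almost every line parallel to an axis misses $E$. Hence a locally $1$-Lipschitz function on $D\setminus E$ belongs to $\mathrm W^{1,\infty}(D)$ and is $1$-Lipschitz. This gives connectedness and (G1). Therefore every problem satisfying (H3) is well posed in $D\setminus E$.
\end{ex}

Theorem \ref{thm:metric} also applies to the undiscounted equation.

\begin{rem}
For convex $H$, let $c_\Omega$ be the infimum of the constants $c$ for which $H(x,D\varphi)\le c$ has a subsolution in $\Omega$. Han and Tu \cite{HT} proved, for $\mathrm C^1$ domains, that
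\[
c_\Omega=\inf_{\varphi\in\mathrm C^1(\R^n)}\ \max_{x\in\Ob}H(x,D\varphi(x)).
\]
This formula holds whenever $d_{\Ob}$ is finite and continuous and (G1) is satisfied. Indeed, a subsolution $\varphi$ at level $c$ then extends continuously to $\Ob$, and hence to $\R^n$. For the Hamiltonian $(H-c)^+-\varphi(x)$, we have $u_\Omega=\varphi$. By Theorem \ref{thm:metric} and Dini's theorem, $u_{\Omega^\delta}\to\varphi$ uniformly on $\Ob$. So $H(x,Du_{\Omega^\delta})\le c+o(1)$ near $\Ob$, and it remains to mollify.
\end{rem}

We have not found a criterion that covers all Hamiltonians and all domains at once. Theorem \ref{thm:poly} shows that in dimension three it cannot be invariant under bi-Lipschitz maps. The following two cases seem to be the most natural ones to settle next.

\begin{quest}
Is \eqref{HJ} well posed in every planar Jordan domain under {\rm(H1)} alone?
\end{quest}

\begin{quest}
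For which polyhedra in $\R^3$ is \eqref{HJ} well posed for every $H$ satisfying {\rm(H1)}?
\end{quest}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Let $B$ be a small closed ball centered at $x_0$. Let $(x_\ep,y_\ep)$ maximize
\[
w(x)-v(y)-\frac{|x-y|^2}{\ep}-\eta\sqrt{|y-x_0|^2+\ep^2}-|y-x_0|^2
\]
over $B\times(F\cap B)$. Comparison with $(y_\ep,y_\ep)$ gives $|x_\ep-y_\ep|\le C\ep$. Comparison with $(x_0,x_0)$ then gives $y_\ep\to x_0$ and $v(y_\ep)\to v(x_0)$. For small $\ep$, the vector $p_\ep=2(x_\ep-y_\ep)/\ep$ belongs to $D^+w(x_\ep)$, and $v(y_\ep)+H(y_\ep,p'_\ep)\ge0$ for some $p'_\ep$ with $|p'_\ep-p_\ep|\le\eta+2|y_\ep-x_0|$. We conclude by passing to a subsequence. For the last assertion, apply this with $\eta=0$ at a maximum point of $w-v$ over $F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jordan}]
We use the local convexity of shortest paths in Jordan domains; compare \cite{Bishop}. Let $\gamma$ be a shortest path in $\Ob$ from $x\in\Omega$ to $y\in X\setminus\{x\}$. It is a simple arc. Let $z\in\partial\Omega$ be an interior point of this arc.

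By the Schoenflies theorem, $\gamma$ divides a neighborhood $N$ of $z$ into two sides $N_1,N_2$. The same theorem shows that, for a small ball $B\subset N$ centered at $z$, any two points of $B\setminus\Ob$ can be joined in $N\setminus\Ob$. So $B\setminus\Ob$ lies on one side, say $N_2$, and $B\cap N_1\subset\Omega$. An open segment in $B\cap N_1$ with endpoints on $\gamma$ would shorten $\gamma$. Hence $B\setminus N_1$ is convex, and it has nonempty interior.

Thus, near $z$, the arc $\gamma$ is a Lipschitz graph, and exactly one of its sides is locally contained in $\Omega$. In particular, all interior points of $\gamma$, and hence also $y$, lie in the $d_{\Ob}$-closure of $\Omega$. This is (G0).

If $y\in\Omega$, divide $\gamma$ into finitely many subarcs, each lying in $\Omega$ or in one such graph. Translate the subarcs of the second kind slightly to the side contained in $\Omega$. At a division point in $\Omega$, reconnect the pieces by a segment. At a division point on $\partial\Omega$, both pieces have moved to the same side of a Lipschitz graph, and we reconnect them within that side. The added length tends to zero with the size of the translations, which gives (G1).
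\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:width}]
We may assume $E\ne\emptyset$. Let $B'$ be a closed ball containing $B$ in its interior. Put
\[
\chi_j(x)=\min\big\{1,(2-j\dist(x,E))^+\big\},\qquad L_j(x,\xi)=\max\{e\cdot\xi,\ \chi_j(x)\,e\cdot\xi\}+\eta|\xi|.
\]
The functions $L_j$ are continuous, convex in $\xi$, and nondecreasing in $j$. Let $w_j(x)$ be the infimum of $\int L_j(\gamma,\dot\gamma)\,ds$ over all Lipschitz paths in $B'$ that end at $x$. Since constant paths are allowed and $L_j\ge e\cdot\xi+\eta|\xi|$, we have $-|e|\diam B'\le w_j\le0$. Moreover, paths with negative action have length at most $|e|\diam B'/\eta$.

We claim that $w_j\to0$ uniformly. Otherwise, along a subsequence, there are uniformly Lipschitz paths $\gamma_j:[0,1]\to B'$ with $\int L_j(\gamma_j,\dot\gamma_j)\,ds\le-\kappa<0$, converging uniformly to a path $\gamma$. By monotonicity and lower semicontinuity, $\int L_i(\gamma,\dot\gamma)\,ds\le-\kappa$ for every $i$. Letting $i\to\infty$ gives
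\[
\int_0^1\mathbf 1_E(\gamma)\,e\cdot\dot\gamma\,ds\le-\kappa.
\]
But $\dot\gamma=0$ almost everywhere on $\gamma^{-1}(E)$, by pure unrectifiability and the area formula. This proves the claim.

Appending segments shows that $w_j$ is Lipschitz and that $Dw_j(x)\cdot\xi\le L_j(x,\xi)$ for almost every $x$ and all $\xi$. Equivalently, $Dw_j(x)$ lies within $\eta$ of the segment $[\chi_j(x)e,e]$. Since $\chi_j=1$ near $E$, a sufficiently fine mollification of $w_j$, with $j$ large, has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, and D. Preiss, Structure of null sets in the plane and applications, in \emph{European Congress of Mathematics}, Eur. Math. Soc., Z\"urich, 2005, 3--22.

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, Boston, 1997.

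\bibitem{Bate} D. Bate, Purely unrectifiable metric spaces and perturbations of Lipschitz functions, \emph{Acta Math.} 224 (2020), 1--65.

\bibitem{Bishop} R. L. Bishop, The intrinsic geometry of a Jordan domain, arXiv:math/0512622.

\bibitem{CDL} I. Capuzzo-Dolcetta and P.-L. Lions, Hamilton--Jacobi equations with state constraints, \emph{Trans. Amer. Math. Soc.} 318 (1990), 643--683.

\bibitem{CKOPW} M. Cs\"ornyei, B. Kirchheim, T. C. O'Neil, D. Preiss, and S. Winter, Universal singular sets in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 190 (2008), 371--424; arXiv:math/0609216.

\bibitem{Ekeland} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{HT} Y. Han and S. N. T. Tu, Effective Hamiltonians in perforated domains: inf-max formula and stability, arXiv:2610.34910.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., Removable singularities for nonlinear subequations, arXiv:1303.0437.

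\bibitem{Ishii} H. Ishii, Perron's method for Hamilton--Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{IM} H. Ishii and H. Mitake, Representation formulas for solutions of Hamilton--Jacobi equations with convex Hamiltonians, \emph{Indiana Univ. Math. J.} 56 (2007), 2159--2183.

\bibitem{KKR} S. Kalmykov, L. V. Kovalev, and T. Rajala, Removable sets for intrinsic metric and for holomorphic functions, arXiv:1707.07363.

\bibitem{Keldysh} M. V. Keldysh, On the solvability and stability of the Dirichlet problem, \emph{Uspekhi Mat. Nauk} 8 (1941), 171--231.

\bibitem{KTT} Y. Kim, H. V. Tran, and S. N. T. Tu, State-constraint static Hamilton--Jacobi equations in nested domains, \emph{SIAM J. Math. Anal.} 52 (2020), 4161--4184.

\bibitem{Mitake} H. Mitake, Asymptotic solutions of Hamilton--Jacobi equations with state constraints, \emph{Appl. Math. Optim.} 58 (2008), 393--410.

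\bibitem{Soner} H. M. Soner, Optimal control with state-space constraint I, \emph{SIAM J. Control Optim.} 24 (1986), 552--561.

\bibitem{Tu} S. N. T. Tu, Vanishing discount problem and the additive eigenvalues on changing domains, \emph{J. Differential Equations} 317 (2022), 32--69.

\end{thebibliography}

\end{document}
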